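\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\Su}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fract}{Fract}

\begin{document}
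\title{On the primitive factors of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov computed the centers of Joseph's localizations of the quantum function algebras $R_q[G]$. This describes each prime ideal after a set of normal elements has been inverted. We remove the localization. For any base field and any $q$ which is not a root of unity, we construct a basis of each of Joseph's localizations which is permuted, up to scalars, by the central monomials and contains a basis of the unlocalized quotient. Over an algebraically closed field we deduce that every primitive factor of $R_q[G]$ has a finite overring which is a Cohen--Macaulay maximal order. All primitive factors are Cohen--Macaulay if and only if all are maximal orders, if and only if $G=SL_n$. The theorem of Goodearl and Lenagan that the primitive factors of $R_q[SL_3]$ are Auslander--Gorenstein and Cohen--Macaulay holds for no other simple group except $SL_2$. In the complex case a primitive factor is a maximal order exactly when the corresponding symplectic leaf has normal closure, and all leaf closures in $SL_n$ have rational singularities.
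\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The prime spectra of the quantum function algebras $R_q[G]$ of simple groups were stratified in the 1990s by Joseph \cite{J} and by Hodges, Levasseur and Toro \cite{HL,HLT}. The stratum of a pair $\bw=(w_+,w_-)$ of Weyl group elements is the spectrum of the center $Z_\bw$ of a localization
\[
R_\bw=(R_q[G]/I_\bw)[E_\bw^{-1}].
\]
Yakimov computed these centers \cite[Theorem 1.1]{Y} and proved that $R_\bw$ is free over the quantum torus generated by $E_\bw^{\pm1}$ \cite[Theorem 1.5]{Y}. The resulting formula for the primitive ideals \cite[Theorem 4.1]{Y} gives generators only after $E_\bw$ is inverted, and recent work such as \cite{LV} uses the classification in this form. Geometrically it describes a symplectic leaf, whereas the primitive factor corresponds to the closure of the leaf. Unlocalized generators were found for $SL_2$ by Hodges and Levasseur \cite{HL} and for $SL_3$ by Goodearl and Lenagan \cite{GL}, who deduced that the primitive factors of $R_q[SL_3]$ are Auslander--Gorenstein and Cohen--Macaulay.

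Here we extend Yakimov's two theorems so that they control the subalgebra $R_q[G]/I_\bw$ of $R_\bw$. We then determine the groups for which the primitive factors keep the good properties seen in low rank.

We need some notation. Throughout, $\KK$ is a field, $q\in\KK^*$ is not a root of unity, and $R=R_q[G]$ is the quantum function algebra of simply connected type attached to a simple Lie algebra $\g$ of rank $r$. The weight lattice is $P$, the fundamental weights are $\om_i$, and $a\doteq b$ means $a\in\KK^*b$. The set $E_\bw$ is generated by the extremal matrix coefficients $c^\pm_{w_\pm,\mu}$, $\mu\in P^+$. In $R_\bw$ these are defined for all $\mu\in P$. Let $\II$ be the set of $i$ with $w_+\om_i=w_-\om_i=\om_i$ and $\Su$ its complement. Let $P_\II$, $P_\Su$ be the lattices spanned by the corresponding $\om_i$, and put
\[
\LL=\ker(w_+-w_-)\cap P=(\LL\cap P_\Su)\oplus P_\II .
\]
A reduced word $w=s_{i_1}\cdots s_{i_l}$ determines the set $C_w\subseteq\N^l$ of string parameters of the Demazure crystal $B_w(\infty)$, and a linear map
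\[
\tau_w\colon P\to\Z^l,\qquad \tau_w(\mu)_k=\langle\mu,\gamma_k^\vee\rangle,\qquad \gamma_k=s_{i_l}\cdots s_{i_{k+1}}(\alpha_{i_k}).
\]
Fix reduced words for $w_\pm$, of lengths $l_\pm$, and set
\begin{gather*}
M=\Z^{l_+}\times P\times\Z^{l_-},\qquad C=C_{w_+}\times P\times C_{w_-},\\
\phi(\mu_+,\mu_-)=\big(\tau_{w_+}(\mu_+),\,\mu_+-\mu_-,\,\tau_{w_-}(\mu_-)\big)\in M,\\
M_0=\{\phi(\la+\nu,-\la)\mid \la\in\LL,\ \nu\in P_\II\}.
\end{gather*}

\begin{theorem}\label{t1}
For every field $\KK$ and every $\bw$, the algebra $R_\bw$ has a basis $\{e_m\}_{m\in M}$ with $e_0=1$ and the following properties.

{\rm(i)} $c^+_{w_+,\mu_+}c^-_{w_-,\mu_-}e_m\doteq e_{m+\phi(\mu_+,\mu_-)}$ for all $\mu_\pm\in P$, $m\in M$.

{\rm(ii)} The $e_m$ with $m\in M_0$ form a basis of $Z_\bw$.

{\rm(iii)} The $e_m$ with $m\in C$ form a basis of $R/I_\bw$.

{\rm(iv)} The prime ideal $J$ of $R$ attached to a prime ideal $\p$ of $Z_\bw$ is given by
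\[
J/I_\bw=\bigoplus_{m}e_m\big(\p\cap\Span\{e_n\mid n\in M_0,\ m+n\in C\}\big),
\]
where $m$ runs over representatives of $M/M_0$.
\end{theorem}

Part (ii) is Yakimov's theorem on the center, for which we obtain a short new proof. Part (i) contains his freeness theorem. The essential addition is that one basis satisfies both (i) and (iii). It is built from dual canonical bases, so it also has the representation theoretic meaning asked for after \cite[Theorem 1.5]{Y}. For a single Weyl group element such bases go back to Caldero, Kimura and Oya \cite{C2,Ki,KO}. Cluster theory gives bases of quantum double Bruhat cells with property (i), see \cite{Q}.

For the remaining theorems let $\KK$ be algebraically closed. A finitely generated $R$-module $N$ is \emph{Cohen--Macaulay} if $\Ext^i_R(N,R)\ne0$ for exactly one $i$. We call a factor algebra of $R$, or a finite overring of one, Cohen--Macaulay if it is so as a left and a right $R$-module. For a factor algebra this says that its rigid dualizing complex has cohomology in one degree.

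\begin{theorem}\label{t2}
Every primitive factor $B$ of $R$ has an overring $\wt B\subset\Fract B$, finitely generated as a left and right $B$-module, which is a Cohen--Macaulay maximal order equivalent to $B$. If $B$ belongs to the stratum $\bw$, then $B$ is a maximal order if and only if the image of $C$ in $M/M_0$ is a saturated semigroup.
\end{theorem}

The Cohen--Macaulay property comes from Caldero's toric degeneration \cite{C1}, which Rigal and Zadunaisky \cite{RZ} used in the same way for quantum Schubert varieties. Those are defined by torus invariant ideals, and their semigroups are always saturated. For primitive ideals saturation depends on the root system.

\begin{theorem}\label{t3}
The following are equivalent:

{\rm(a)} $\g$ is of type $A$;

{\rm(b)} every primitive factor of $R_q[G]$ is Cohen--Macaulay;

{\rm(c)} every primitive factor of $R_q[G]$ is a maximal order.
\end{theorem}

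An algebra $B$ is \emph{GK-Cohen--Macaulay} if every nonzero finitely generated module $N$ has grade $\GK B-\GK N$. This is the notion used in \cite{GL}.

\begin{theorem}\label{t4}
All primitive factors of $R_q[G]$ are Auslander--Gorenstein and GK-Cohen--Macaulay if and only if $\g=\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. For $n\ge4$ the algebra $R_q[SL_n]$ has a primitive factor of infinite injective dimension.
\end{theorem}

Finally let $\KK=\C$. Using the work of Kogan and Zelevinsky \cite{KZ}, Yakimov constructed an equivariant bijection $D_G$ from the symplectic leaves of the standard Poisson structure on $G$ to the primitive ideals of $R$ \cite[Theorem 4.6]{Y}. This bijection detects normality.

\begin{theorem}\label{t5}
Let $\Sigma$ be a symplectic leaf of $G$. The normalization of its Zariski closure $\ol\Sigma$ has rational singularities, and $\ol\Sigma$ is normal if and only if $R/D_G(\Sigma)$ is a maximal order. In $SL_n$ all leaf closures are normal. In every other type some leaf closure is neither normal nor Cohen--Macaulay.
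\end{theorem}

This parallels the theorems of Kraft--Procesi \cite{KP}, Hinich \cite{Hi} and Panyushev \cite{Pa} on nilpotent orbits. We do not obtain a criterion for the Cohen--Macaulay property of an individual primitive factor which is not a maximal order.

\section{Previous results on quantum function algebras and canonical bases}

\subsection{Joseph's localizations}
We use the conventions of \cite[\S2]{Y}. The \emph{weight} of a matrix coefficient $c_{\xi,v}\in R$ is the weight of $v$. The matrix coefficients of highest weight vectors form a subalgebra $R^+=\bigoplus_{\la\in P^+}V(\la)^*$. Restriction to the Demazure modules $V_w(\la)$ gives its quotients
\[
A^+_w=R^+/I^+_w=\bigoplus_{\la\in P^+}V_w(\la)^* ,
\]
and $c^+_{w,\la}$ is dual to the extremal vector of weight $w\la$. The Chevalley involution induces an antiautomorphism of $R$ which carries these objects to $R^-$, $I^-_w$, $A^-_w$ and, up to scalars, $c^-_{w,\la}$. We use it to transfer all statements from the plus to the minus side. One has $R=R^+R^-$ and $I_\bw=I^+_{w_+}R^-+R^+I^-_{w_-}$.

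The next theorem collects results of \cite{J,HLT}. For arbitrary fields see \cite[Theorems 2.1, 2.3, 3.9, 9.4, Remark 3.11 and \S3.3]{Y}.

\begin{theorem}\label{tJ}
{\rm(i)} The ideals $I_\bw$ are completely prime, they are all the torus invariant primes of $R$, and their inclusions reverse the Bruhat order. Moreover $\GK R/I_\bw=l_++l_-+r$.

{\rm(ii)} The primes of $R_\bw$ are the ideals $\p R_\bw$, where $\p$ is a prime of $Z_\bw$. Their preimages $J$ in $R$ are all the primes of $R$. The ideal $J$ is primitive exactly when $\p$ is maximal, and then $\GK R/J=l_++l_-+r-\operatorname{rank}\LL$.

{\rm(iii)} The weight spaces of $Z_\bw$ have dimension at most one, and their weights lie in $\LL$. The elements $c^+_{w_+,\la+\nu}c^-_{w_-,-\la}$ with $\la\in\LL$, $\nu\in P_\II$ are central.
\end{theorem}

\subsection{The algebra $R^+\circledast R^-$}\label{sJ}
We recall Joseph's model from \cite[\S\S9.1, 9.2, 10.3]{J} and \cite[\S3.4]{Y}. The algebra $R$ is a quotient of a noetherian algebra $\wh R=R^+\circledast R^-$ with underlying space $R^+\otimes R^-$. It is graded by pairs $(\la_+,\la_-)$ of highest weights, which we call \emph{degrees}. If $f\in V(\la)^*$ is supported on the weight space $\la-\gamma$, its \emph{height} is the height of $\gamma$. For such $f_\pm\in R^\pm$ one has
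\begin{equation}\label{cross}
f_-f_+\in q^{\Z}f_+f_-+(\text{terms of the same degree and larger total height}).
\end{equation}
The space $\wh A=A^+_{w_+}\otimes A^-_{w_-}$ is a quotient algebra of $\wh R$. In it the elements $c^\pm_{w_\pm,\mu}$ quasi-commute with all $f_+f_-$, with the same scalars as in $R/I_\bw$. Inverting them gives a domain $\wh R_\bw$.

There are central elements $x_1,\dots,x_r\in\wh R$ of degrees $(\om_i,\om_i)$ with
\begin{equation}\label{xi}
x_i\doteq c^+_{1,\om_i}c^-_{1,\om_i}+(\text{terms of positive height}).
\end{equation}
For $i\in\II$ one has $x_i=c^+_{w_+,\om_i}c^-_{w_-,\om_i}$ in $\wh R_\bw$. The natural map
\[
\pi\colon\wh R_\bw\to R_\bw
\]
is surjective, its kernel is generated by the $x_i-1$, and $\pi(\wh A)=R/I_\bw$.

\subsection{String cones}
Fix $w=s_{i_1}\cdots s_{i_l}$ and identify $B_w(\infty)$ with $C_w$. For $(\la,t)\in P\times\Z^l$ put
\[
n_k(\la,t)=\Big\langle\la-\sum_{j>k}t_j\alpha_{i_j},\alpha_{i_k}^\vee\Big\rangle-t_k .
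\]
These linear forms vanish on the pairs $(\mu,\tau_w(\mu))$. For fixed $\la$ the map $t\mapsto(n_k(\la,t))_k$ is a bijection of $\Z^l$. Induction on $l$ gives
\begin{equation}\label{wt}
\la-\sum_kt_k\alpha_{i_k}=w\la+\sum_kn_k(\la,t)\,\delta_k,\qquad \delta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).
\end{equation}

\begin{theorem}[Kashiwara \cite{K1}, Littelmann \cite{Li}, Caldero \cite{C1}]\label{tS}
The set $C_w$ consists of the lattice points of a rational polyhedral cone. The dual canonical basis induces a basis $\{b_{\la,t}\}$ of $A^+_w$ indexed by
\[
\Gamma_w=\{(\la,t)\in P^+\times C_w\mid n_k(\la,t)\ge0\text{ for all }k\}.
\]
The element $b_{\la,t}$ is supported on the weight \eqref{wt}, and $b_{\mu,0}\doteq c^+_{1,\mu}$, $b_{\mu,\tau_w(\mu)}\doteq c^+_{w,\mu}$. For $u\le w$ the ideal $I^+_u/I^+_w$ is spanned by the $b_{\la,t}$ with $t\notin B_u(\infty)$. Finally,
\begin{equation}\label{lex}
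b_{\la,t}b_{\la',t'}\in q^{\Z}b_{\la+\la',t+t'}+\Span\{b_{\la+\la',s}\mid s<_{\rm lex}t+t'\}.
\end{equation}
\end{theorem}

These bases and their structure constants are defined over $\Z[q^{\pm1}]$. They specialize to our pair $(\KK,q)$, and also to $q=1$ over $\C$.

\subsection{Dualizing complexes}\label{sD}
The algebra $R$ is Auslander--Gorenstein and GK-Cohen--Macaulay \cite[Theorem 9.4]{Y}. Its rigid dualizing complex is therefore isomorphic to $R[\dim\g]$ on either side \cite{BZ}. Grade $\wh R$ by $\N$, giving every fundamental weight degree one. Then $\wh R$ is connected and has enough normal elements \cite[Corollary 9.6]{Y}. Yekutieli and Zhang \cite[\S\S4--6]{YZ} proved the following for such algebras.

(D1) Every factor algebra $S$ of $\wh R$ has a rigid dualizing complex $D_S$, and Gelfand--Kirillov dimension is exact for its modules. For a surjection $S\to S'$ one has $D_{S'}\cong\RHom_S(S',D_S)$.

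(D2) If $S$ is a graded factor and $N$ is a finitely generated graded $S$-module, then $\RHom_S(N,D_S)$ is the graded dual of the local cohomology of $N$. The latter vanishes above $\GK N$ and below the least $i$ with $\Ext^i_S(\KK,N)\ne0$.

\section{A basis of Joseph's localizations adapted to $R_q[G]/I_\bw$}

\subsection{Statement of the main result}
Order the group $\Z^{l_+}\times\Z^{l_-}$ by declaring $s\prec t$ if the sum of the coordinates of $s$ is larger than that of $t$, or if the sums agree and $s<_{\rm lex}t$. In any abelian group containing this one, write $g\prec h$ if $g-h$ is a negative element of the subgroup.

\begin{theorem}\label{tB}
There is a basis $\{e_m\}_{m\in M}$ of $R_\bw$ which has properties {\rm(i)--(iv)} of Theorem \ref{t1} and satisfies
\begin{equation}\label{tri}
e_me_{m'}\in\KK^*e_{m+m'}+\Span\{e_n\mid n\prec m+m'\}.
\end{equation}
The group $M/M_0$ is torsion free.
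\end{theorem}

\subsection{The case of one Weyl group element}
The following lemma is known \cite{C2,Ki}. We include a proof.

\begin{lemma}\label{lmult}
For $\mu\in P^+$ and $(\la,t)\in\Gamma_w$ one has in $A^+_w$
\[
c^+_{1,\mu}b_{\la,t}\doteq b_{\la+\mu,t},\qquad b_{\la,t}c^+_{w,\mu}\doteq b_{\la+\mu,t+\tau_w(\mu)}.
\]
\end{lemma}

\begin{proof}
Work over $\Z[q^{\pm1}]$. Left multiplication by $c^+_{1,\mu}$ is dual to the map $V(\la+\mu)\to V(\la)$, $uv_{\la+\mu}\mapsto uv_\la$, where $u$ lies in the negative part of the quantized enveloping algebra. This map respects canonical bases, which gives the first formula.

Let $\sum p_{b,b'}\,b\otimes b'$ be a canonical basis vector of $V_w(\la+\mu)\subset V_w(\la)\otimes V_w(\mu)$. By \cite[\S\S27.1, 27.3]{Lu} all $p_{b,b'}$ lie in $\Z[q^{-1}]$. Exactly one has a nonzero constant term, and its index $(b,b')$ determines the vector. Also
\[
\sum p_{b,b'}\,b\otimes b'=\Theta\sum\ol{p_{b,b'}}\,b\otimes b',
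\]
where $\Theta$ is the quasi-$R$-matrix. The operator $\Theta-1$ strictly raises the weight of the second factor, and $w\mu$ is the lowest weight of $V_w(\mu)$. So if $b'$ has weight $w\mu$, then $p_{b,b'}$ is bar invariant, hence constant. These $p_{b,b'}$ are the structure constants of right multiplication by $b_{\mu,\tau_w(\mu)}$. Thus the second product involves at most one basis element, and \eqref{lex} identifies it.
\end{proof}

Let $R^+_w$ be the localization of $A^+_w$ at the $c^+_{w,\mu}$. By the lemma it has a basis $\{b_{\la,t}\}$ indexed by $\Gamma_w+\{(\mu,\tau_w(\mu))\mid\mu\in P\}$. Both \eqref{lex} and the lemma remain valid for it, up to nonzero scalars. The index set equals
\[
\wh\Gamma_w=\{(\la,t)\in P\times\Z^l\mid n_k(\la,t)\ge0\text{ for all }k\}.
\]
Indeed, it is contained in $\wh\Gamma_w$, and it suffices to compare the parts with $\la=0$. The degree zero part of $R^+_w$ is antiisomorphic to a De Concini--Kac--Procesi algebra \cite[Theorem 2.6]{Y}, which has a PBW basis on generators of weights $\delta_1,\dots,\delta_l$, up to a common sign. By \eqref{wt} the two sets have the same finite number of elements of each weight.

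Put
\[
F^+_w=\Span\{b_{\la,t}\mid(\la,t)\in\wh\Gamma_w,\ t\in C_w\}.
\]
This space agrees with $A^+_w$ in dominant degrees. By Lemma \ref{lmult} it consists of those $f\in R^+_w$ for which $c^+_{1,\mu}f\in A^+_w$ when $\mu$ is sufficiently dominant. The $c^+_{1,\mu}$ quasi-commute with all weight vectors of $R^+$ \cite[Lemma 2.2]{Y}. Hence $F^+_w$ is a subalgebra.

\subsection{Descent to $R_\bw$}\label{sdesc}
The choice of representatives below follows the idea of \cite[\S7.4]{Y}, where PBW bases are used. Let
\[
\wh M=P\times\Z^{l_+}\times P\times\Z^{l_-},\qquad\wh\Gamma=\wh\Gamma_{w_+}\times\wh\Gamma_{w_-}.
\]
For $g=(\la_+,t_+,\la_-,t_-)\in\wh\Gamma$ let $b_g$ be the product of the corresponding plus and minus basis elements. The $b_g$ form a basis of $\wh R_\bw$. By \eqref{cross} and \eqref{lex},
\begin{equation}\label{trib}
b_gb_{g'}\in\KK^*b_{g+g'}+\Span\{b_h\mid h\prec g+g'\}.
\end{equation}
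Only finitely many $h\in\wh\Gamma$ satisfy $h\prec g$, because \eqref{wt} bounds the nonnegative integers $n_k(h)$.

Define $\wh M\to M$ by $g\mapsto[g]=(t_+,\la_+-\la_-,t_-)$. Its kernel has the basis $\xi_i=(\om_i,0,\om_i,0)$, and by \eqref{xi} the leading term of $x_i$ is a multiple of $b_{\xi_i}$. Adding $\xi_i$ raises by one the forms $n_k$ attached to the occurrences of $s_i$ in the two words, and fixes the others. Such occurrences exist exactly when $i\in\Su$. Consequently each $m\in M$ has a unique lift $\wh m\in\wh\Gamma$ such that
\[
\wh m-\xi_i\notin\wh\Gamma\quad(i\in\Su),\qquad\langle\la_-,\alpha_i^\vee\rangle=0\quad(i\in\II).
\]
Every $g\in\wh\Gamma$ is uniquely of the form $\wh m+\sum k_i\xi_i$ with $k\in\N^\Su\times\Z^\II$. The element
\[
b'_g=x_1^{k_1}\cdots x_r^{k_r}\,b_{\wh m}
\]
has leading term a nonzero multiple of $b_g$. So the $b'_g$ form a second basis of $\wh R_\bw$. Therefore the elements
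\[
e_m=\pi(b_{\wh m}),\qquad m\in M,
\]
form a basis of $R_\bw$, and $\pi(b'_g)=e_{[g]}$. The weight of $e_m$ is the middle component of $m$.

\begin{lemma}\label{lF}
The space $F=\Span\{b_g\mid[g]\in C\}$ is also spanned by the $b'_g$ with $[g]\in C$. It is a subalgebra of $\wh R_\bw$, and $\pi(F)=R/I_\bw$.
\end{lemma}

\begin{proof}
We have $F=F^+_{w_+}F^-_{w_-}$. Since $x_i$ is central and lies in $A^+_{w_+}A^-_{w_-}$,
\[
x_iF=F^+_{w_+}x_iF^-_{w_-}\subseteq F.
\]
For $i\in\II$ we have $x_ib_g\doteq b_{g+\xi_i}$, so $x_i^{-1}F\subseteq F$ as well. Thus $b'_g\in F$ when $[g]\in C$, and these elements span $F$ by triangularity.

The spaces $F\supseteq\wh A$ agree in dominant degrees. So every element of $F$ is carried into $\wh A$ by a power of $x_1\cdots x_r$, and $\pi(F)=\pi(\wh A)=R/I_\bw$.

Elements $g$ of a fixed degree have distinct images $[g]$. It follows that a homogeneous $f\in\wh R_\bw$ lies in $F$ if and only if $\pi(f)\in R/I_\bw$. Hence $F$ is a subalgebra.
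\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{tB}}
Formula \eqref{tri} follows from \eqref{trib} after passing to the basis $\{b'_g\}$. Property (iii) follows from Lemma \ref{lF}.

By Lemma \ref{lmult}, multiplication by $c^+_{w_+,\mu_+}c^-_{w_-,\mu_-}$ shifts the index of $b_g$ by
\[
\wh\phi(\mu_+,\mu_-)=(\mu_+,\tau_{w_+}(\mu_+),\mu_-,\tau_{w_-}(\mu_-)).
\]
This shift preserves all $n_k$. So $\wh m+\wh\phi(\mu_+,\mu_-)$ differs from the chosen lift of $m+\phi(\mu_+,\mu_-)$ by a combination of the $\xi_i$ with $i\in\II$. This proves (i).

Suppose that a nonzero multiple of $m\in M$ lies in $M_0$. Then $m=\phi(\la+\nu,-\la)$, with $\la$ in the rational span of $\LL\cap P_\Su$ and $\nu$ in that of $P_\II$. The vectors $\tau_{w_\pm}(\la)$ are integral. Each $\gamma_k^\vee$ equals $\alpha_{i_k}^\vee$ plus an integral combination of the $\alpha^\vee_{i_j}$, $j>k$. Hence $\langle\la,\alpha_i^\vee\rangle\in\Z$ for $i\in\Su$, that is, $\la\in P_\Su$. The middle component $2\la+\nu$ of $m$ then gives $\nu\in P_\II$. So $M/M_0$ is torsion free.

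The $e_m$ with $m\in M_0$ are central by Theorem \ref{tJ}(iii). Conversely, let $0\ne z\in Z_\bw$ have weight $\mu$ and leading term a multiple of $e_m$. By the same theorem $\mu\in\LL$ and $z^2\doteq e_{\phi(\mu,-\mu)}$. Now \eqref{tri} gives $2m\in M_0$, so $m\in M_0$. Then $z$ and $e_m$ are central of the same weight, and $z\doteq e_m$. This proves (ii).

By (i) and (ii), $R_\bw=\bigoplus_me_mZ_\bw$ over representatives of $M/M_0$. Both $\p R_\bw$ and $R/I_\bw$ are compatible with this decomposition. Intersecting them summand by summand gives (iv). \qed

\section{Normalizations of the primitive factors}

\subsection{Statement of the result}
From now on $\KK$ is algebraically closed. Let $\p$ be a maximal ideal of $Z_\bw$ and $B=R/J$ the corresponding primitive factor. Then $B$ is the image of $R$ in the simple algebra $B_\bw=R_\bw/\p R_\bw$.

Put $\ol M=M/M_0$. Up to a scalar, the image $\ol e_m\in B_\bw$ of $e_m$ depends only on the class $\ol m\in\ol M$. By Theorem \ref{t1} these elements form a basis of $B_\bw$, and $B$ is spanned by those indexed by the image $\ol C$ of $C$. The saturation
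\[
\wt C=\{\ol m\in\ol M\mid n\ol m\in\ol C\text{ for some }n\ge1\}
\]
is the set of lattice points of a rational polyhedral cone. Theorem \ref{t2} follows from the next statement.

\begin{theorem}\label{tN}
The space $\wt B=\Span\{\ol e_m\mid\ol m\in\wt C\}$ is a subalgebra of $B_\bw$, and $c\wt B=\wt Bc\subseteq B$ for some $c\in E_\bw$. It is a maximal order and is Cohen--Macaulay.
\end{theorem}

\subsection{Orders of vanishing}
Let $\Cov(w)$ be the set of positive roots $\beta$ with $l(ws_\beta)=l(w)-1$.

\begin{proposition}\label{pord}
There are functions $\ord_\beta\colon\Z^l\to\Z$, $\beta\in\Cov(w)$, such that:

{\rm(a)} $\ord_\beta(t+\tau_w(\mu))=\ord_\beta(t)+\langle\mu,\beta^\vee\rangle$ for $\mu\in P$;

{\rm(b)} $t\in C_w$ if and only if $\ord_\beta(t)\ge0$ for all $\beta$;

{\rm(c)} for $t\in C_w$, one has $\ord_\beta(t)=0$ if and only if $t\in B_{ws_\beta}(\infty)$;

{\rm(d)} for all $t$ and $\beta$ there is $\mu\in P$ with $t+\tau_w(\mu)\in C_w$ and $\ord_\beta(t+\tau_w(\mu))=0$;

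{\rm(e)} $\ord_\beta(nt)=n\ord_\beta(t)$ for $n\ge1$.
\end{proposition}

\begin{proof}
Specialize to $q=1$ over $\C$. Let $Y$ be the affine open subset of the Schubert variety $X_w$ on which the $b_{\mu,0}$ do not vanish. It is normal and meets every Schubert divisor $X_{ws_\beta}$.

For $t\in\Z^l$ and large $\la$ put $f_t=b_{\la,t}/b_{\la,0}$. By Lemma \ref{lmult} this rational function does not depend on $\la$ up to a scalar, and $f_{t+\tau_w(\mu)}\doteq f_tf_{\tau_w(\mu)}$. The $f_t$ are linearly independent and regular on $Y$ outside the Schubert divisors. Those with $t\in C_w$ span $\C[Y]$. Let $\ord_\beta(t)$ be the order of $f_t$ along $X_{ws_\beta}$. Then (b) follows from normality, and (c) from Theorem \ref{tS}. Part (a) is Chevalley's formula \cite{Ch}: the extremal section of weight $w\mu$ vanishes to order $\langle\mu,\beta^\vee\rangle$ along $X_{ws_\beta}$.

By a theorem of Dyer (see \cite[\S2]{DH}), the elements of $\Cov(w)$ span the extreme rays of the cone generated by $\gamma_1,\dots,\gamma_l$. So some $\mu_0\in P$ vanishes on $\beta^\vee$ and is positive on the coroots of the other elements of $\Cov(w)$. Choose $\mu_1\in P$ with $\langle\mu_1,\beta^\vee\rangle=-\ord_\beta(t)$. Then $\mu_1+n\mu_0$ satisfies (d) for large $n$.

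By (a) and (d), it suffices to prove (e) when $t\in B_{ws_\beta}(\infty)$. Kashiwara's similarity map $S_n$ of $B(\infty)$ fixes the highest element and satisfies $S_n\tilde f_i=\tilde f_i^{\,n}S_n$ and $\varepsilon_iS_n=n\varepsilon_i$ \cite{K2}. It therefore preserves every Demazure crystal and multiplies string parameters by $n$. So $nt\in B_{ws_\beta}(\infty)$, and (c) applies.
\end{proof}

Let $\mathcal D$ be the disjoint union of $\Cov(w_+)$ and $\Cov(w_-)$. Applying the proposition to the two outer components gives a map $\ord\colon M\to\Z^{\mathcal D}$. Put $\ord g=\ord[g]$ for $g\in\wh M$. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lord}
If $e_n$ occurs in $e_me_{m'}$, then $\ord n\ge\ord m+\ord m'$. The same holds for products of the $b_g$. If $e_n$ occurs in $\pi(b_g)$, then $\ord n\ge\ord g$.
\end{lemma}

\begin{proof}
Fix one coordinate. The assertions do not change when the factors are multiplied by elements $c^\pm_{w_\pm,\mu}$, $\mu\in P$. By Proposition \ref{pord}(d) we may assume that the index of each factor has this coordinate of $\ord$ equal to zero and all others nonnegative. The assertions then hold because $R/I_\bw$ and $F$ are subalgebras and $\pi(F)=R/I_\bw$.
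\end{proof}

For $m=(t_+,\mu,t_-)\in M$ let $\Pi(m)$ be the polyhedron of all $\la\in\LL\otimes\mathbb R$ with
\begin{equation}\label{Pi}
\begin{aligned}
\langle\la,\beta^\vee\rangle&\ge-\ord_\beta(t_+)&&\text{for }\beta\in\Cov(w_+),\\
\langle\la,\beta^\vee\rangle&\le\ord_\beta(t_-)&&\text{for }\beta\in\Cov(w_-).
\end{aligned}
\end{equation}
It is rational and invariant under the real span of $P_\II$. By Proposition \ref{pord}(e), $\Pi(nm)=n\Pi(m)$. Together with (a) and (b) this gives
\begin{equation}\label{crit}
\ol m\in\ol C\iff\Pi(m)\cap\LL\ne\emptyset,\qquad\quad
\ol m\in\wt C\iff\Pi(m)\ne\emptyset .
\end{equation}

\subsection{The maximal order property}
If $e_n$ occurs in $e_me_{m'}$, then $\Pi(n)\supseteq\Pi(m)+\Pi(m')$ by Lemma \ref{lord}. So $\wt B$ is a subalgebra.

Let $\rho=\sum\om_i$. Adding $\phi(n\rho,n\rho)$ to $m$ relaxes each inequality \eqref{Pi} by at least $n$. Every point of $\LL\otimes\mathbb R$ is within a bounded distance of $\LL$. Hence, for $n$ large, $c=c^+_{w_+,n\rho}c^-_{w_-,n\rho}$ satisfies $c\wt B=\wt Bc\subseteq B$. Thus $\wt B$ is finite over $B$ on both sides, noetherian, and equivalent to $B$.

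The middle component is injective on $M_0$, so $\Z^{l_+}\times\Z^{l_-}$ embeds in $\ol M$. As $\ol M$ is torsion free, $\prec$ extends to a total group order on $\ol M$. By \eqref{tri}, leading exponents add under multiplication in $B_\bw$.

Let $\mathfrak a$ be a nonzero ideal of $\wt B$ and let $O=\{f\in\Fract B\mid f\mathfrak a\subseteq\mathfrak a\}$. By \cite[Proposition 5.1.4]{MR} we must show that $O=\wt B$, together with the symmetric statement. Since $\wt B[E_\bw^{-1}]=B_\bw$ is simple, $\mathfrak a$ contains an element of $E_\bw$, say a multiple of $\ol e_{m_1}$. So $O\ol e_{m_1}\subseteq\wt B$ and $\wt B\subseteq O\subseteq B_\bw$.

If $O\ne\wt B$, then $O$ contains a nonzero $f$ none of whose exponents lies in $\wt C$. Let $\ol m$ be its leading exponent. From $f^n\ol e_{m_1}\in\wt B$ we get $n\ol m+\ol m_1\in\wt C$ for all $n$. Dividing by $n$ and passing to the limit gives $\ol m\in\wt C$, a contradiction. The symmetric statement is proved in the same way.

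\subsection{The Cohen--Macaulay property}\label{sCM}
We first construct a graded model of $\wt B$. Let $\chi\colon Z_\bw\to\KK$ have kernel $\p$, and put $L=\LL\cap P_\Su$. The elements $a_\la=c^+_{w_+,\la}c^-_{w_-,-\la}$, $\la\in L$, are central in $\wh R_\bw$. Let $\wh B_\bw$ be the quotient of $\wh R_\bw$ by all $a_\la-\chi(a_\la)$. It has a basis indexed by the image of $\wh\Gamma$ in the torsion free group
\[
\Lambda=\wh M/\{\wh\phi(\la,-\la)\mid\la\in L\}.
\]
It is graded by $\Omega=(P\times P)/\{(\la,-\la)\mid\la\in L\}$.

The image $S$ of $\wh A$ in $\wh B_\bw$ is a connected $\N$-graded factor of $\wh R$. Its basis is indexed by the image $\ol\Gamma\subset\Lambda$ of $\Gamma_{w_+}\times\Gamma_{w_-}$. This semigroup is generated by finitely many elements of positive degree. Let $\wt\Gamma$ be its saturation, and $\wt S\subset\wh B_\bw$ the span of the corresponding basis elements. By Proposition \ref{pord}, the class of $g\in\wh\Gamma$ of degree $(\la_+,\la_-)$ lies in $\wt\Gamma$ if and only if
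\begin{equation}\label{sat}
\la_++\la\text{ and }\la_--\la\text{ are dominant for some }\la\in\Pi([g])\cap(L\otimes\mathbb R).
\end{equation}
Lemma \ref{lord} shows that $\wt S$ is a subalgebra containing $S$.

\emph{Step 1: $\RHom_S(\wt S,D_S)$ has cohomology in one degree.}
Extend $\prec$ to a total order on $\Lambda$, and use it to filter the finite dimensional graded components of $S$ and $\wt S$. By \eqref{trib}, $\gr S\subseteq\gr\wt S$ are the twists of $\KK[\ol\Gamma]\subseteq\KK[\wt\Gamma]$ by a common $2$-cocycle. In particular $\wt S$ is a finitely generated $S$-module, and its Gelfand--Kirillov dimension is the rank $d$ of $\wt\Gamma$.

By Hochster's theorem \cite[Theorem 6.3.5]{BH}, $\KK[\wt\Gamma]$ has depth $d$. A cocycle twist is an equivalence on $\Lambda$-graded modules, so $\Ext^i_{\gr S}(\KK,\gr\wt S)=0$ for $i<d$. A $\Lambda$-graded resolution of $\KK$ by free $\gr S$-modules of finite rank lifts to a filtered free resolution over $S$. Taking homomorphisms into $\wt S$ gives a filtered complex whose terms are finite dimensional in each internal degree. Its associated graded complex computes the groups just considered. Hence $\Ext^i_S(\KK,\wt S)=0$ for $i<d$, and (D2) proves the claim.

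\emph{Step 2: $\wt B$ is a specialization of $\wt S$.}
Let $z_1,\dots,z_s$ be the central elements $x_i$ ($i\in\Su$) and $c^\pm_{w_\pm,\om_i}$ ($i\in\II$) of $S$. They map to scalars $\theta_j\in\KK^*$ in $B_\bw$, and
\[
B_\bw=\wh B_\bw/(z_1-\theta_1,\dots,z_s-\theta_s).
\]
The degrees of the $z_j$ are linearly independent in $\Omega$. So every $\Omega$-graded $\KK[z_1,\dots,z_s]$-module becomes free after the $z_j$ are inverted. Consequently its Koszul complex for the sequence $z_j-\theta_j$ has no higher homology, and reduction modulo this sequence is exact on graded modules.

In particular the reduction of $\wt S$ embeds in $B_\bw$. Its image lies in $\wt B$ by Lemma \ref{lord}. Conversely, let $\Pi(m)\ne\emptyset$. By the same lemma, all terms of $(x_1\cdots x_r)^nb_{\wh m}$ satisfy \eqref{sat} for $n$ large, and this element maps to $\ol e_m$. So the Koszul complex of $\wt S$ is a resolution of $\wt B$.

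\emph{Step 3.}
The single cohomology module in Step 1 is $\Omega$-graded. By Step 2, a shift of its Koszul complex computes $\RHom_S(\wt B,D_S)$, which therefore has cohomology in one degree. Applying (D1) to the surjections $S\to B\leftarrow R$ gives
\[
\RHom_S(\wt B,D_S)\cong\RHom_B(\wt B,D_B)\cong\RHom_R(\wt B,R)[\dim\g].
\]
The argument applies on either side. This completes the proof of Theorems \ref{tN} and \ref{t2}. \qed

\section{A classification of the groups with Cohen--Macaulay primitive factors}

\subsection{Type $A$}\label{sA}
Let $\g=\mathfrak{sl}_n$ and suppose that $\la\in\Pi(m)$. Represent $\la$ by $(y_1,\dots,y_n)\in\mathbb R^n$. The condition $w_+\la=w_-\la$ says that $y$ is constant on the cycles of $w_+^{-1}w_-$. Each inequality \eqref{Pi} has the form $y_a-y_b\ge k$ with $k\in\Z$. Both kinds of conditions survive when every $y_a$ is replaced by $\lfloor y_a\rfloor$. So $\Pi(m)$ meets $\LL$.

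By \eqref{crit}, $B=\wt B$ for every primitive factor. Theorem \ref{tN} now shows that (a) implies (b) and (c) in Theorem \ref{t3}.

\subsection{The other types}
Restriction to the subalgebra defined by a connected Dynkin subdiagram maps $R_q[G]$ onto the quantum function algebra of that subdiagram, possibly with $q$ replaced by a power. Primitive factors of the latter are thus primitive factors of $R_q[G]$.

\begin{proposition}\label{pbad}
If $\g$ is not of type $A$, then $R$ has a primitive factor $B$ and a $B$-bimodule $B'$ with $B\subsetneq B'\subseteq\wt B$ and $\GK(B'/B)\le\GK B-2$.
\end{proposition}

\begin{proof}
We may assume that $\g$ has type $B_2$, $G_2$ or $D_4$. In each case we find $\bw$, two roots $\beta_1,\beta_2\in\Cov(w_+)\cap\Cov(w_-)$, an integer $k\ge2$ and $m_0\in M$ with the following properties. The coordinates $y_j=\langle\la,\beta_j^\vee\rangle$ identify $\LL$ with $\{y\in\Z^2\mid y_1+y_2\in k\Z\}$. The four inequalities of $\Pi(m_0)$ attached to $\beta_1,\beta_2$ are
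\begin{equation}\label{box}
1\le y_1\le k-1,\qquad0\le y_2\le0 .
\end{equation}
Any other inequality of $\Pi(m_0)$ follows from $y_1+y_2\le k$.

\emph{Types $B_2$ and $G_2$.} Let $\alpha_a$ be the short and $\alpha_b$ the long simple root, and put $k=-\langle\alpha_b,\alpha_a^\vee\rangle$. Take $w_+=w_-=s_as_bs_a$, so that $\LL=P$. The covers are $\beta_1=\gamma_1$ and $\beta_2=\gamma_3$. The coroots $\gamma_2^\vee,\gamma_3^\vee$ form a basis of the coroot lattice and $\gamma_1^\vee+\gamma_3^\vee=k\gamma_2^\vee$. This gives the description of $\LL$. The string cone is $t_1\ge0$, $kt_2\ge t_3\ge0$, see \cite{Li}. Parts (a), (b) and (d) of Proposition \ref{pord} then force
\[
\ord_{\beta_1}(t)=\min(t_1,kt_2-t_3),\qquad\ord_{\beta_2}(t)=t_3 .
\]
Take $m_0=\big((-1,0,0),\,0,\,(k-1,1,0)\big)$.

\emph{Type $D_4$.} Let $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\le3$ and $\alpha_4=\epsilon_3+\epsilon_4$. Take $w_+=w_0=-1$ and $w_-=s_3s_4$. Then $\LL=\Z\epsilon_3\oplus\Z\epsilon_4$. The covers of $w_+$ are the simple roots, and those of $w_-$ are $\beta_1=\alpha_3$, $\beta_2=\alpha_4$. Take $k=2$ and $m_0=\phi(\om_2-\om_3,\om_3)$. The inequality for $\alpha_1$ is trivial, and the one for $\alpha_2$ is $y_1+y_2\le2$.

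In all cases $\Pi(m_0)$ is nonempty and misses $\LL$. By \eqref{crit} and Lemma \ref{lord},
\[
B'=B+\Span\{\ol e_m\mid\ord m\ge\ord m_0\}
\]
is a bimodule with $B\subsetneq B'\subseteq\wt B$. If any one of the inequalities \eqref{box} is relaxed by one, the polyhedron acquires one of the lattice points
\[
(0,0),\quad(k,0),\quad(1,-1),\quad(k-1,1).
\]
So $B'/B$ is annihilated by every $e_m$, $m\in C$, for which one of the four corresponding coordinates of $\ord m$ is positive. By Theorem \ref{tS}, Proposition \ref{pord}(c) and Lemma \ref{lord}, it is therefore annihilated by the four ideals
\[
I_{(w_+s_{\beta_j},\,w_-)},\qquad I_{(w_+,\,w_-s_{\beta_j})},\qquad j=1,2.
\]
A minimal prime over their sum is torus invariant. It thus has the form $I_{(u_+,u_-)}$ with $l(u_\pm)\le l_\pm-2$. Theorem \ref{tJ} gives
\[
\GK(B'/B)\le l_++l_-+r-4=\GK B-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
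It remains to show that (b) and (c) fail for the algebra $B$ of Proposition \ref{pbad}. Since $B\ne\wt B$, it is not a maximal order.

Put $N=B'/B$. The extension $0\to B\to B'\to N\to0$ of left modules does not split, because $N$ is torsion and $B'$ is torsion free. Suppose that $B$ is Cohen--Macaulay. Put $h=\dim\g-\GK B$ and $K=\Ext^h_R(B,R)$. Duality over $R$ gives $B\cong\RHom_{R^{\rm op}}(K,R)[h]$, and hence
\[
\RHom_R(N,B)\cong\RHom_{R^{\rm op}}\big(K,\RHom_R(N,R)\big)[h].
\]
The grade of $N$ over $R$ is at least $h+2$, so the right side has no cohomology in degrees below $2$. Thus $\Ext^1_R(N,B)=0$, a contradiction.
\end{proof}

\subsection{The Gorenstein property and the theorem of Goodearl and Lenagan}

\begin{proposition}\label{pG}
Let $\g=\mathfrak{sl}_4$ and $w_+=w_-=4231$. The primitive factors in the stratum $\bw$ have infinite injective dimension.
\end{proposition}

\begin{proof}
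Write $[I|K]$ for the quantum minor with rows $I$ and columns $K$. For $|I|=k$ put $[I]=[I|1\dots k]$ and $[I]'=[1\dots k|I]$. In $A=R/I_\bw$ we have $[34]=[34]'=0$. Let $\mathcal Q\subset\Fract A$ be generated by the eight entries of
\begin{equation}\label{mat}
\begin{pmatrix}[3]&[134]'&[23]&[14]'\\ [23]'&[14]&[3]'&[134]\end{pmatrix}
\end{equation}
and by the five elements $[1],[12],[123],[13],[13]'$ with their inverses. These five are nonzero in $A$, since they are nonzero modulo $I_{(s_2,s_2)}$.

We use the three term quantum Pl\"ucker relations \cite{LZ} and the Muir extensions of the $2\times2$ quantum determinant formula \cite{KL}. All their coefficients lie in $\pm q^\Z$. In $A$ they give
\begin{equation}\label{mono}
\begin{gathered}
{}[13][4]\doteq[3][14],\qquad[13][24]\doteq[14][23],\qquad[13][234]\doteq[23][134],\\
[13]'\,[13|34]\doteq[3]'[134]',
\end{gathered}
\end{equation}
with the factors in either order. The first three also hold with primes. The same relations express $[13][2]$ through $[1][23]$ and $[3][12]$, and $[13][124]$ through $[14][123]$ and $[12][134]$. So $\mathcal Q$ contains all $[I]$ and $[I]'$.

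For $i,j>k$, the Muir identity expresses $[1\dots k-1,i\,|\,1\dots k-1,j]\,[1\dots k]$ through $[1\dots k,i\,|\,1\dots k,j]$ and minors of these two kinds. Descending induction on $k$ shows that $\mathcal Q$ contains all matrix entries. Thus $A\subseteq\mathcal Q$.

The thirteen generators quasi-commute. For a primed and an unprimed minor this follows from \cite[Lemma 2.2(i)]{Y}. For two minors of the same kind it follows from the weak separation criterion of \cite{LZ}, except for the pairs $\{3\},\{1,4\}$ and $\{2,3\},\{1,3,4\}$, which are covered by \eqref{mono}. Since $\GK A=13$, the monomials in the generators are linearly independent. So $\mathcal Q$ is a twisted semigroup algebra of $\N^8\times\Z^5$, and it is an Ore localization of $A$. Let $\mathcal T$ be its quantum torus.

The generators of $E_\bw$ are monomials by \eqref{mono}, so $R_\bw\subset\mathcal T$. Up to scalars, the Laurent generators of $Z_\bw$ are
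\[
[4]\,([234]')^{-1},\qquad[24]\,[13|34]^{-1},\qquad[234]\,([4]')^{-1}.
\]
By \eqref{mono}, their exponents in $\Z^8$ are, up to sign, those of the three binomial minors on adjacent columns of \eqref{mat}. These exponents form a basis of the lattice of relations of the toric ring $H$ of $2\times4$ matrices of rank at most one.

The image of $\mathcal Q$ in $\mathcal T/\p\mathcal T$ is therefore a cocycle twist of $H\otimes\KK[\Z^5]$. Because $\p R_\bw$ is maximal, the image of $A$ is $B$. So this twist is an Ore localization of $B$. If $B$ had finite injective dimension, the localization would too. The equivalence of graded module categories would then make $H$ Gorenstein. This is false, since the matrix is not square \cite[\S7.3]{BH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The case of $\mathfrak{sl}_3$, and with it that of $\mathfrak{sl}_2$, is the theorem of Goodearl and Lenagan \cite{GL}. Proposition \ref{pG} and restriction to a subdiagram cover $\mathfrak{sl}_n$ for $n\ge4$. In the other types, the module $N=B'/B$ of Proposition \ref{pbad} has $\Ext^1_B(N,B)\ne0$ and $\GK N\le\GK B-2$. So $B$ is not GK-Cohen--Macaulay.
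\end{proof}

\section{Closures of symplectic leaves and the Dixmier map}

\subsection{The commutative model}
Put $q=1$ and $\KK=\C$, and let $G^\bw$ be the double Bruhat cell of $\bw$. Then $\wh R_\bw$ is a commutative domain of dimension $l_++l_-+2r$. It maps onto $\C[G^\bw]$ with $x_i\mapsto1$, and $\wh A$ maps onto the coordinate ring of the closure of $G^\bw$.

The construction of \S\ref{sdesc} applies to the quotient of $\wh R_\bw$ by the $x_i-1$. It shows that these elements form a regular sequence and, by \eqref{tri}, that the quotient is a domain. Its dimension is $l_++l_-+r=\dim G^\bw$, so it equals $\C[G^\bw]$. Hence properties (i) and (iii) of Theorem \ref{t1}, formula \eqref{tri} and Lemma \ref{lord} hold at $q=1$.

\subsection{Proof of Theorem \ref{t5}}
By \cite{KZ} and \cite[Corollary 4.5]{Y}, a leaf $\Sigma\subset G^\bw$ is a common level set of the functions $e_m$, $m\in M_0$. The corresponding algebra $B_\bw$ is a domain, because leading exponents add. So $B_\bw=\C[\Sigma]$ and $B=\C[\ol\Sigma]$.

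The algebra $\wt S$ of \S\ref{sCM} degenerates to the normal toric ring $\C[\wt\Gamma]$, and as in \cite{C1} this can be realized in a flat one-parameter family. Rational singularities are preserved under deformation \cite{E}, so $\wt S$ has rational singularities. Where all $z_j$ are nonzero, the map $(z_1,\dots,z_s)$ is equivariant for a torus which acts transitively on the target. It is thus a product locally in the \'etale topology, and its fiber $\operatorname{Spec}\wt B$ has rational singularities. Being normal, and finite and birational over $B$, the ring $\wt B$ is the normalization of $B$.

It follows that $\ol\Sigma$ is normal if and only if $\ol C=\wt C$. The ideal $D_G(\Sigma)$ lies in the stratum $\bw$, so by Theorem \ref{t2} this is also the condition for $R/D_G(\Sigma)$ to be a maximal order. It always holds in type $A$ by \S\ref{sA}.

In the other types, the subgroup attached to a subdiagram $B_2$, $G_2$ or $D_4$ is a closed Poisson subgroup. The proof of Proposition \ref{pbad} gives a leaf in it and a module $B\subsetneq B'\subseteq\wt B$ with $B'/B$ supported in codimension at least two. The closure of this leaf fails Serre's condition $S_2$, so it is neither normal nor Cohen--Macaulay. \qed

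\end{document}
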